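\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{TheoremOne}{Theorem 1}
\newtheorem*{TheoremTwo}{Theorem 2}
\newtheorem*{TheoremThree}{Theorem 3}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\s}{\mathcal S}
\newcommand{\E}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp mimicry bounds]{Sharp mimicry bounds for exponential sums with unbounded multiplicative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the sum of $f(n)e(Q(n))/n$ over $y$-smooth $n\le x$, where $Q$ is any real polynomial of bounded degree and $f$ is multiplicative with bounded mean square on the primes. The sum is $O(L\log\log y/\log L)$, where $L$ is the largest Euler product among the twists of $f$ of small conductor. This is best possible. We also find the optimal exponent in the corresponding bound when only a lower moment of $f(p)$ is controlled. For $|f|\le1$ and linear phases we remove the archimedean twist from Goldmakher's theorem and replace its error term $(\log y)^{2/3+o(1)}$ by the optimal $(\log y)^{1/2}$. All results are unconditional.
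\end{abstract}

\maketitle

\section{Introduction}

The improvements of the P\'olya--Vinogradov inequality in \cite{MV}, \cite{GS} and \cite{Go} all rest on estimates for logarithmically weighted exponential sums. Let $\s(y)$ be the set of positive integers with no prime factor exceeding $y$, and let $e(X)=e^{2\pi iX}$. For a multiplicative function $f$ and a real polynomial $Q$, put
\[
S(f;x,y,Q):=\sum_{\substack{n\le x\\ n\in\s(y)}}\frac{f(n)}{n}\,e(Q(n)).
\]
One expects this sum to be large only when $f$ mimics a twisted Dirichlet character. To measure the mimicry, set
\[
P_w(s,\xi):=\sum_{p\le w}\frac{f(p)\xi(p)}{p^s}.
\]
The main theorem of Goldmakher \cite[Theorem 1]{Go} says that if $f$ is completely multiplicative and $|f|\le1$, then uniformly in $x$ and $\alpha$,
\begin{equation}\label{Gold}
S(f;x,y,\alpha n)\ll\max_{\xi,\,t}\,\bigl|\exp P_y(1+it,\xi)\bigr|+(\log y)^{2/3+o(1)} .
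\end{equation}
Here $\xi$ runs over primitive characters of conductor less than $\log y$, and $|t|\le\log^2y$. (He writes the first term as $(\log y)e^{-\mathcal M}$, which has the same order by Mertens' theorem.) The remarks after \cite[Theorem 2.1]{Go} raise two problems: to remove the parameter $t$, and to treat unbounded $f$.

Much has since been learned about bounded $f$. Lamzouri and Mangerel \cite{LM} shortened the range of $t$. Granville and Mangerel \cite{GM} evaluated maximal character sums asymptotically once they exceed $\sqrt q(\log q)^{2/\pi+\epsilon}$. Building on work of de la Bret\`eche and Granville \cite{BG}, Granville and Lamzouri \cite{GL} expanded $S(f;x,x,\alpha n)$ over a few characters when $\alpha$ is very close to a fraction with small denominator $r$. With one character, their error term is $r^{-1/2}(\log x)^{2/3+o(1)}+e^{O(\sqrt{\log\log x})}$. Gou \cite{Gou} and Robles \cite{Ro} proved the sharp bound $r^{-1/2}\log x+\log r$, which does not depend on $f$. For unbounded coefficients or polynomial phases there are estimates of minor arc type, for instance in \cite{MV,Mat,CPZ,BBK}, but we know of no analogue of \eqref{Gold} in either setting.

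We prove such an analogue, and it is sharp. For $1\le\rho\le2$ and $\kappa\ge1$, let $\F(\rho,\kappa)$ be the class of multiplicative functions satisfying
\begin{equation}\label{Class}
\sum_{w<p\le w^2}\frac{|f(p)|^\rho}{p}\le\kappa\quad\text{for all }w>1,
\qquad
\sum_p\sum_{k\ge2}\frac{|f(p^k)|}{p^k}\le\kappa .
\end{equation}
Every multiplicative $f$ with $|f|\le1$ lies in $\F(\rho,\kappa_0)$, for an absolute constant $\kappa_0$. For $R\ge1$, with $\xi$ running over the primitive characters of conductor at most $R$ (including the trivial one), define
\begin{align*}
L(f;y,R)&:=3+\max_\xi\,\max_{|t|\le R}\,\bigl|\exp P_y(1+it,\xi)\bigr|,\\
L_0(f;y,R)&:=3+\max_\xi\,\max_{1\le w\le y}\,\bigl|\exp P_w(1,\xi)\bigr|.
\end{align*}
Lemma \ref{Trunc} will show that $L_0\ll L$.

\begin{TheoremOne}
Fix $1<\rho\le2$, $\kappa\ge1$ and $d\ge1$, and put $\gamma=\rho/(2\rho-2)$. There is a constant $A$ such that for all $f\in\F(\rho,\kappa)$, $x\ge1$, $y\ge16$, and all real polynomials $Q$ of degree at most $d$,
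\[
S(f;x,y,Q)\ll L\Bigl(\frac{\log\log y}{\log L}\Bigr)^{\gamma},
\qquad\text{where } L=L\bigl(f;y,(\log y)^A\bigr).
\]
Both $A$ and the implied constant depend only on $\rho$, $\kappa$ and $d$.
\end{TheoremOne}

\noindent\textsc{Remarks}:
\begin{itemize}
\item[(\emph{i})] When $\rho=2$ we have $\gamma=1$. This case includes all divisor-bounded multiplicative functions. By Rankin--Selberg theory and the Luo--Rudnick--Sarnak bound, it also includes the coefficients of any fixed unitary cuspidal automorphic representation of $\mathrm{GL}_m$ over $\mathbb Q$, multiplied by any $1$-bounded multiplicative function.
\item[(\emph{ii})] It follows that $S\ll\epsilon^{-\gamma}\bigl(L+(\log y)^\epsilon\bigr)$ for $0<\epsilon\le1$. At the other extreme, if $\rho=2$ and $L\ll1$, then $S\ll\log\log y$.
\item[(\emph{iii})] Like \eqref{Gold}, the bound is uniform in the phase. It does not supersede the refinements for individual $\alpha$ in \cite[Theorem 2.1]{Go} and \cite{GL}.
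\end{itemize}

For bounded $f$ we can dispense with $t$ and choose the range of conductors freely.

\begin{TheoremTwo}
Let $f$ be multiplicative with $|f|\le1$. For all $x\ge1$, $y\ge16$, $\alpha\in\mathbb R$ and $R\ge1$,
\[
S(f;x,y,\alpha n)\ll L_0\,\frac{\log\log y}{\log L_0}+\frac{\log y}{\sqrt R},
\qquad\text{where } L_0=L_0(f;y,R),
\]
with an absolute implied constant. In particular, \eqref{Gold} holds with $(\log y)^{1/2}$ in place of $(\log y)^{2/3+o(1)}$.
\end{TheoremTwo}

\noindent\textsc{Remarks}:
\begin{itemize}
\item[(\emph{i})] Goldmakher proposed simply setting $t=0$ in \eqref{Gold}; on his related Conjecture 2.6, see \cite{GM,KM,Man}. We instead maximize over the truncation point $w$. Every truncation is reflected in the size of $S$. Indeed, if $f$ is completely multiplicative, $|f|\le1$, $\xi$ is primitive modulo $m$ and $2\le w\le y$, then Gauss sums and partial summation give
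\[
|\exp P_w(1,\xi)|\asymp\Bigl|\sum_{n\in\s(y)}\frac{f(n)\xi(n)}{n^{1+1/\log w}}\Bigr|\le\sqrt m\,\sup_{x,\alpha}|S(f;x,y,\alpha n)|.
\]
\item[(\emph{ii})] The twist cannot be removed from Theorem 1. If $f(n)$ is $n^i$ times the divisor function, then $|S(f;y,y,0)|\asymp\log y$, whereas $L_0(f;y,(\log y)^A)=(\log y)^{o(1)}$ by the Siegel--Walfisz theorem.
\end{itemize}

Our last result shows that these bounds cannot be improved.

\begin{TheoremThree}
Fix $A\ge1$, let $y$ be large, and let $3\le H\le\log y$. Write $L$ and $L_0$ for $L(f;y,(\log y)^A)$ and $L_0(f;y,(\log y)^A)$.

\emph{(I)} There exist $\alpha$ and a completely multiplicative $f$ with $|f|\le1$ such that $L\asymp L_0\asymp H$ and
\[
|S(f;y,y,\alpha n)|\gg H\,\frac{\log\log y}{\log H}.
\]

\emph{(II)} Fix $1\le\rho<2$ and $\gamma'<\rho/(2\rho-2)$, with $\gamma'$ arbitrary if $\rho=1$. There exist $\alpha$ and $f\in\F(\rho,\kappa_0)$ such that $L\asymp H$ and
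\[
|S(f;y,y,\alpha n)|\gg H\Bigl(\frac{\log\log y}{\log H}\Bigr)^{\gamma'}.
\]

\emph{(III)} Fix $\epsilon>0$ and let $1\le R\le(\log y)^{2-\epsilon}$. There exist $\alpha$ and a Dirichlet character $f$ such that $|S(f;y,y,\alpha n)|\gg R^{-1/2}\log y$, while $P_w(1+it,\xi)=o(\log\log y)$ uniformly for $w\le y$, $|t|\le\log^2y$ and primitive $\xi$ of conductor at most $R$.
\end{TheoremThree}

Thus Theorem 1 with $\rho=2$, both terms of Theorem 2, and the error term $(\log y)^{1/2}$ are sharp up to constants. For $1<\rho<2$ the exponent $\gamma$ is optimal, although we do not determine the exact order of magnitude. For $\rho=1$ no exponent is admissible.

\section{Precise statements of the main steps and an outline of their proofs}

Until Section \ref{SectLower} we assume that $f\in\F(\rho,\kappa)$ with $\rho>1$, and that $Q(n)=\alpha_1n+\dots+\alpha_dn^d$. Note that $\gamma\ge1$ and that $2\gamma$ is the exponent conjugate to $\rho$. Constants may depend on $\rho$, $\kappa$ and $d$. By \emph{the bounded linear case} we mean that $|f|\le1$, $d=1$, $\rho=2$ and $\kappa=\kappa_0$; there all constants are absolute. We write $s=\sigma+it$ and $U=\log\log y$. The \emph{denominator} of a rational polynomial is the least common denominator of its coefficients.

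\medskip\noindent\underline{\textsc{Step 1: An exponential model}}

Give arithmetic functions the norm $\|b\|_*=\sum_n|b(n)|/n$. Let $\exp_*$ denote the exponential with respect to Dirichlet convolution. Let $g_w$ be $\exp_*$ of the restriction of $f$ to the primes $p\le w$. Thus $g_w$ is multiplicative, $g_w(p^k)=f(p)^k/k!$ for $p\le w$, and
\[
\sum_n g_w(n)\psi(n)n^{-s}=\exp P_w(s,\psi),
\]
with absolute convergence for every $s$. Define
\[
S^*(y):=\sup_{w\le y}\ \sup_{x\le\infty}\ \sup_{\deg Q\le d}\ \Bigl|\sum_{n\le x}\frac{g_w(n)}{n}\,e(Q(n))\Bigr|\ \ge1 .
\]
We check in Section \ref{SectPrelim} that $S(f;x,y,Q)\ll S^*(y)$, so it suffices to bound $S^*(y)$.

\medskip\noindent\underline{\textsc{Step 2: The minor arcs}}

With $\|\cdot\|$ the distance to the nearest integer, put
\[
D_Q(X):=\min_{q\ge1}\ \max\bigl(q,\ X\|q\alpha_1\|,\dots,X^d\|q\alpha_d\|\bigr)\qquad(X\ge1).
\]
This function is continuous and nondecreasing. Moreover $D_Q(1)=1$, and $D_Q(\lambda X)\le\lambda^dD_Q(X)$ for $\lambda\ge1$.

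\begin{prop}\label{Minor}
There is a constant $C_1$ with the following property. If $N\ge1$ and $D_Q(X)\ge(\log y)^{C_1}$ for all $X>N$, then for all $u\le y$ and all $x$,
\[
\sum_{N<n\le x}\frac{g_u(n)}{n}\,e(Q(n))\ll U.
\]
\end{prop}

As in Montgomery and Vaughan \cite{MV}, we extract a prime factor to obtain a bilinear form. Each block of primes $(w,w^2]$ then contributes $O(1)$.

\medskip\noindent\underline{\textsc{Step 3: Complete sums with a rational phase}}

\begin{prop}\label{Complete}
Let $Q_0$ be a rational polynomial of degree at most $d$, without constant term and with denominator $r$. Suppose that $4r^2\le u\le y$, and put
\[
\Sigma=\sum_{n=1}^\infty\frac{g_u(n)}{n}\,e(Q_0(n)),\qquad L_0=L_0(f;y,r).
\]

\emph{(I)} We have $\Sigma\ll S^*(4r^2)+L_0(U/\log L_0)^\gamma$.

\emph{(II)} In the bounded linear case, also $\Sigma\ll\log 2r+U+r^{-1/2}\log y$.
\end{prop}

Following Granville and Soundararajan \cite{GS}, we expand the phase in characters modulo $r$. We do not rank these characters, and we use no repulsion principle. The large primes contribute a factor $e^{P(\psi)}$. When $\rho=2$, the shape of our bound comes from two facts: $\sum_\psi|P(\psi)|^2\ll U^2$, and $e^P-1\ll|P|L/\log L$ whenever $|e^P|\le L$. For smaller $\rho$, the exponent $\gamma$ is the one familiar from Rider's work \cite{Ri} on functions operating on Fourier coefficients. Part (II) is a version for smooth numbers of the bound in \cite{Gou,Ro}. Its proof uses Gou's idea of exposing two large primes.

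\medskip\noindent\underline{\textsc{Step 4: Removing the cutoff}}

Let $C_2\ge C_1$ be a sufficiently large constant, and set
\begin{equation}\label{Params}
Y=(\log y)^{C_2},\qquad T=Y^4,\qquad z=4(YT)^2 .
\end{equation}

\begin{prop}\label{Cutoff}
Let $y$ be large and $z^2<u\le\min(y,N)$. Suppose that $Q=Q_0+\beta$, where $Q_0$ has denominator $r\le Y$ and $\beta(n)=\sum_{j=1}^d\beta_jn^j$ with $|\beta_j|\le YN^{-j}$. Put
\[
\mathcal E=\sum_{n\le N}\frac{g_u(n)}{n}\,e(Q(n))-\sum_{n=1}^\infty\frac{g_u(n)}{n}\,e(Q_0(n)).
\]

\emph{(I)} Uniformly for $K\ge1$,
\[
\mathcal E\ll K\,L(f;y,T)+K^{1-\rho}S^*(y)+S^*(z^2).
\]

\emph{(II)} In the bounded linear case,
\[
\mathcal E\ll U+\min\bigl(L_0(f;y,r),\ r^{-1/2}\log y\bigr).
\]
\end{prop}

For unbounded $f$, the terms with $N/Y^2<n\le N$ cannot be discarded, although the phase oscillates there. We treat them by Mellin inversion and a mean value estimate over primes, in the manner of Hal\'asz's method (compare \cite{MV2,GHS}). The primes at which $f$ is very large produce the term $K^{1-\rho}S^*(y)$, which will be absorbed.

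\medskip
Sections \ref{SectMinor}, \ref{SectMajor} and \ref{SectCutoff} contain the proofs of these three propositions. We deduce Theorems 1 and 2 in Section \ref{SectDeduce}, and prove Theorem 3 in Section \ref{SectLower}.

\section{Reduction to the model, and sums over primes}\label{SectPrelim}

Since $|f(p)|\le1+|f(p)|^\rho$, we have $\sum_{w<p\le w^2}|f(p)|/p\ll1$. Summing over such blocks gives, for $w\ge2$,
\begin{equation}\label{Mertens}
\sum_{p\le w}\frac{|f(p)|\log p}{p}\ll\log w,\qquad
\sum_{p>w}\frac{|f(p)|}{p\log p}\ll\frac1{\log w}.
\end{equation}
Also $|f(p)|\le(\kappa p)^{1/\rho}$, so the second estimate implies
\begin{equation}\label{Conv}
\sum_p\Bigl(\frac{|f(p)|}{p^{3/2}}+\frac{|f(p)|^2}{p^2}\Bigr)\ll1 .
\end{equation}
By comparison with Euler products, there is a constant $C_0\ge1$ such that
\begin{equation}\label{Triv}
\sum_n\frac{|g_w(n)|+|g_w(n)|^\rho}{n^{1-2/\log w}}\ll(\log w)^{C_0}\qquad(w\ge2).
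\end{equation}
In particular $S^*(w)\ll(\log w)^{C_0}$. If $|f|\le1$, then $|g_w|\le1$ and $S^*(w)\ll\log w$. In \eqref{Params} we take $C_2=\max(C_1,2\gamma C_0)$.

Write $f1_{\s(y)}=g_y*h$. The function $h$ is multiplicative and vanishes at primes, and
\[
\sum_{k\ge2}\frac{|h(p^k)|}{p^k}\ll\frac{|f(p)|^2}{p^2}+\sum_{k\ge2}\frac{|f(p^k)|}{p^k}.
\]
Hence $\|h\|_*\ll1$. As $n\mapsto Q(kn)$ is again a polynomial of degree at most $d$, we obtain
\[
|S(f;x,y,Q)|\le\|h\|_*\,S^*(y)\ll S^*(y).
\]

\begin{lemma}\label{Trunc}
Suppose that $3\le w\le y$, $1-1/\log w\le\sigma\le1$ and $|t|\le R$, and that $\xi$ is primitive of conductor at most $R$. Then $\exp P_w(s,\xi)\ll L(f;y,R)$. In particular, $L_0(f;y,R)\ll L(f;y,R)$.
\end{lemma}

\begin{proof}
By \eqref{Mertens} we may take $\sigma=1$. Average $P_y(1+it',\xi)$ over $t'$ in an interval of length $1/\log w$ which contains $t$ and lies in $[-R,R]$. The average of $p^{-it'}$ is $p^{-it}+O(\log p/\log w)$, and is also $O(\log w/\log p)$. By \eqref{Mertens}, the average of $P_y$ is therefore $P_w(1+it,\xi)+O(1)$. Its real part is at most $\log L(f;y,R)$.
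\end{proof}

Given a modulus $r$, we write $\E_c$ for the average over reduced residues $c$ modulo $r$. For a function $F$ of the characters modulo $r$, put $\|F\|_k=(\sum_\psi|F(\psi)|^k)^{1/k}$.

\begin{lemma}\label{Primes}
Let $a$ be supported on the primes in $(w,w^2]$, with $|a(p)|\le|f(p)|$. Put $\widehat a(s,\psi)=\sum_pa(p)\psi(p)p^{-s}$, and suppose that $\sigma\ge1-1/\log w$.

\emph{(I)} If $w\ge4r^2$, then
\[
\E_c\Bigl(\varphi(r)\sum_{p\equiv c\ (r)}\frac{|a(p)|}{p}\Bigr)^\rho\ll1
\qquad\text{and}\qquad
\|\widehat a(s,\cdot)\|_{2\gamma}\ll1 .
\]

\emph{(II)} If $T\ge1$ and $w\ge4(rT)^2$, then
\[
\int_{-T}^T\|\widehat a(s,\cdot)\|_2^2\,dt\ll\frac1{\log w}\sum_p\frac{|a(p)|^2}{p}.
\]
\end{lemma}

\begin{proof}
Throughout, $p^{-\sigma}\ll1/p$. By the Brun--Titchmarsh inequality, the sum of $1/p$ over the primes of $(w,w^2]$ in one class modulo $r$ is $O(1/\varphi(r))$. The first claim of (I) follows by H\"older's inequality. The second follows from the first by the Hausdorff--Young inequality on $(\mathbb Z/r\mathbb Z)^*$.

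For (II), insert the weight $(\sin(t/2T)/(t/2T))^2$ and integrate over $\mathbb R$. The Fourier transform of this weight is $O(T)$ and is supported on $[-1/T,1/T]$. So the integral is
\[
\ll T\varphi(r)\sum_p\frac{|a(p)|^2}{p^2}\,\#\bigl\{p'\equiv p\ (\mathrm{mod}\ r):|\log(p'/p)|\le1/T\bigr\}.
\]
By Brun--Titchmarsh, the cardinality is $O(p/(T\varphi(r)\log w))$.
\end{proof}

\section{The minor arc case: proof of Proposition \ref{Minor}}\label{SectMinor}

We use three known results. In each of them the degree is at most $d$.

\begin{lemma}\label{Known}
\emph{(I)} For each $B\ge2$ there is $C$ such that the following holds for large $X$. If $J\subset(X,2X]$ is an interval and $|\sum_{p\in J}e(Q(p))|\ge X(\log X)^{-B}$, then $D_Q(X)\le(\log X)^C$.

\emph{(II)} If $Q$ has denominator $q$ and $q\mid r$, then $\E_c\,e(Q(c))\ll q^{-1/(2d)}$.

\emph{(III)} There is $C=C(d)$ with the following property. Let $0<\delta<1/2$, $0<\epsilon\le\delta/2$ and $1\le j\le d$, and let $M\ge\delta^{-C}$ be an integer. If $\alpha m^j$ lies in a given arc of $\mathbb R/\mathbb Z$ of length $\epsilon$ for at least $\delta M$ positive integers $m\le M$, then $\|k\alpha\|\le\epsilon\delta^{-C}M^{-j}$ for some integer $1\le k\le\delta^{-C}$.
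\end{lemma}

\begin{proof}
Part (I) is Vinogradov's estimate. It is stated in \cite[Theorem 1.3]{MS} (take $\theta=1$) for the sum $\sum_{X_1<n\le2X_1}\Lambda(n)e(Q(n))$, with $Q$ expanded about the integer $X_1$. Partial summation and dyadic decomposition produce such a sum of size $\gg X(\log X)^{-B}$, with $X(\log X)^{-B}\ll X_1\le X$. Re-expanding $Q$ about $0$ gives $D_Q(X_1)\le(\log X)^{O(1)}$, and $D_Q(X)\le(X/X_1)^dD_Q(X_1)$.

For (II) we may assume that $r=q$. Hua's bound \cite[Theorem 7.1]{Va} says that the mean of a phase of denominator $q'$ over a full period is $O(q'^{-1/d+\epsilon})$. Detect the condition $(c,q)=1$ by M\"obius inversion. For $k\mid q$ the denominator of $Q(kn)$ is at least $q/k^d$, so the multiples of $k$ contribute $O(q^{1-1/d+\epsilon})$ to the sum. This suffices.

Part (III) is a special case of Green and Tao's \cite[Lemma 4.5]{GT}; see also \cite[Lemma 3.2]{MS}.
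\end{proof}

Put $Q_{m,m'}(n)=Q(mn)-Q(m'n)$.

\begin{lemma}\label{Dioph}
There is $C=C(d)$ such that the following holds. Let $\Delta\ge2$ and $X\ge\Delta^C$, and let $M\ge1$ and $m'\in[M,2M)$ be integers. If $D_{Q_{m,m'}}(X)\le\Delta$ for at least $M/\Delta$ integers $m\ne m'$ in $[M,2M)$, then $D_Q(MX)\le\Delta^C$.
\end{lemma}

\begin{proof}
There is one $q\le\Delta$ for which at least $M/\Delta^2$ of these $m$ satisfy
\[
\|q\alpha_j(m^j-m'^j)\|\le\Delta X^{-j}\qquad(1\le j\le d).
\]
For each $j$ we can then find $1\le k_j\le\Delta^{O(1)}$ with $\|k_jq\alpha_j\|\le\Delta^{O(1)}(MX)^{-j}$. If $M$ exceeds a suitable power of $\Delta$, this is Lemma \ref{Known}(III) on $[1,2M]$, with $\delta=1/(2\Delta^2)$ and $\epsilon=2\Delta X^{-j}$. Otherwise take $k_j=|m^j-m'^j|$ for any one such $m$. Now use the integer $qk_1\cdots k_d$ in the definition of $D_Q(MX)$.
\end{proof}

\begin{lemma}\label{Moment}
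There is a constant $C_1$ such that the following holds. Let $w\ge2$, $\ell=\log w$ and $|b(m)|\le|g_{w^2}(m)|$.

\emph{(I)} If $N\ge1$ and $D_Q(X)\ge\ell^{C_1}$ for all $X>N$, then
\[
\sum_{w<p\le w^2}\frac1p\,\Bigl|\sum_{N<pm\le x}\frac{b(m)}{m}\,e(Q(pm))\Bigr|^{2\gamma}\ll1 .
\]

\emph{(II)} If $Q$ has denominator $r\ge\ell^{C_1}$, then
\[
\E_c\,\Bigl|\sum_{m}\frac{b(m)}{m}\,e(Q(cm))\Bigr|^{2\gamma}\ll1 .
\]
\end{lemma}

\begin{proof}
By \eqref{Triv} we may assume that $w$ is large. In both parts we must bound an $L^{2\gamma}$ norm with respect to a measure of total mass $O(1)$; we call the variable $c$ in both. Let $B$ be a large constant, let $M\ge1$ be a power of $2$, and put $Z=\min(2M,\ell^B)$. Given $|\lambda_m|\le1$, set
\[
V(c)=\sum_{M\le m<2M}\frac{\lambda_m}{m}\,e(Q(cm)),
\]
with the extra condition $N<cm\le x$ in case (I). Then $|V|\le1$. We claim that if $C_1$ is large in terms of $B$, then
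\begin{equation}\label{MeanSq}
\|V\|_{L^2}^2\ll1/Z .
\end{equation}

In case (I), cut $(w,w^2]$ into $O(\ell)$ pieces, each contained in an interval $(X,2X]$ with $w\le X\le w^2$. It suffices to show that $\sum_p|V(p)|^2\ll X/(\ell Z)$ on each piece. We may assume that $4MX>N$, so that $D_Q(MX)\ge4^{-d}\ell^{C_1}$. Expanding the square gives
\[
\sum_p|V(p)|^2\le\frac1{M^2}\sum_{m,m'}\Bigl|\sum_{p\in J(m,m')}e(Q_{m,m'}(p))\Bigr|
\]
for certain intervals $J(m,m')\subset(X,2X]$. Call a pair \emph{bad} if its inner sum exceeds $X\ell^{-B-1}$ in modulus. By Lemma \ref{Known}(I), a bad pair has $D_{Q_{m,m'}}(X)\le\Delta$, where $\Delta\ge\ell^B$ is a fixed power of $\ell$. By Lemma \ref{Dioph}, each $m'$ therefore lies in at most $1+M\ell^{-B}$ bad pairs. Each bad pair contributes $O(X/\ell)$ to the double sum, and \eqref{MeanSq} follows.

In case (II), call a pair bad if $|\E_c\,e(Q_{m,m'}(c))|>\ell^{-B}$. By Lemma \ref{Known}(II), $Q_{m,m'}$ then has denominator $O(\ell^{2dB})$, so $D_{Q_{m,m'}}(X)\ll\ell^{2dB}$ for every $X$. For very large $X$ we have $D_Q(MX)=r$. Lemma \ref{Dioph} gives the same count of bad pairs, and hence \eqref{MeanSq}.

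We return to the coefficients $b(m)$. By \eqref{Triv}, the terms with $m\ge e^{\ell^2}$ contribute $O(e^{-\ell}\ell^{C_0})$ for each $c$. Divide the other terms into $O(\ell^2)$ ranges $[M,2M)$, and put $\theta=1/(4\gamma)$. By \eqref{MeanSq}, the terms of one range with $|b(m)|\le Z^\theta$ have $L^{2\gamma}$ norm $\ll Z^{\theta-1/(2\gamma)}=Z^{-\theta}$. The remaining terms of that range contribute at most
\[
Z^{-\theta(\rho-1)}\sum_{m<2M}\frac{|g_{w^2}(m)|^\rho}{m}\ll Z^{-\theta(\rho-1)}\min(\log2M,\ell)^{C_0}.
\]
These bounds sum over $M$ to $O(1)$ once $B\theta(\rho-1)\ge C_0+2$. Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Minor}]
Let $w\ge2$ with $w^2\le y$, and let $a$ be the restriction of $f$ to the primes in $(w,w^2]$. Then
\[
g_{w^2}-g_w=\int_0^1a*b_\lambda\,d\lambda,\qquad b_\lambda=g_w*\exp_*(\lambda a),\qquad|b_\lambda|\le|g_{w^2}|.
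\]
By H\"older's inequality, \eqref{Class} and Lemma \ref{Moment}(I), the difference $g_{w^2}-g_w$ contributes $O(1)$ to the sum. Add these bounds for the $O(U)$ values $w=u^{1/2},u^{1/4},\dots$ which are at least $2$. What remains is $g_w$ with $w<4$, and this has $\|g_w\|_*\ll1$.
\end{proof}

\section{The major arc case: proof of Proposition \ref{Complete}}\label{SectMajor}

Let $Q_0$ have denominator $r$, and write $\omega(n)=e(Q_0(n))$. For $\psi$ modulo $r$, let $\psi^*$ be the primitive character inducing $\psi$, and define
\[
G_w(s,\psi):=\E_c\,\overline\psi(c)\sum_m\frac{g_w(m)\,\omega(cm)}{m^s}.
\]
By orthogonality,
\begin{equation}\label{Inv}
\sum_m\frac{g_w(m)\,\omega(cm)}{m^s}=\sum_\psi G_w(s,\psi)\psi(c)\qquad\text{if }(c,r)=1 .
\end{equation}
If $(k,r)=1$, then $\E_c\,\overline\psi(c)\omega(ckm)=\psi(k)\,\E_c\,\overline\psi(c)\omega(cm)$. Consequently
\begin{equation}\label{Factor}
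G_w(s,\psi)=G_v(s,\psi)\exp\bigl(P_w(s,\psi)-P_v(s,\psi)\bigr)\qquad(r\le v\le w).
\end{equation}
The next lemma shows that the primes dividing $r$ cost only a bounded factor.

\begin{lemma}\label{Local}
Suppose that $w\ge\max(r,3)$ and $1-1/\log w\le\sigma\le1$. Then
\[
\|G_w(s,\cdot)\|_2\ll\max_{\psi}|\exp P_w(s,\psi^*)|.
\]
In the bounded linear case, moreover, $G_w(s,\psi)\ll r^{-1/2}\log w$ for every $\psi$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\psi=\prod\psi_p$ and $\omega=\prod\omega_p$, the products being over $p^\nu\,\|\,r$. Here $\omega_p(n)=e(F_p(n)/p^\nu)$, where the integer polynomial $F_p$ has no constant term and is nonzero modulo $p$. Put $x_p=|f(p)|p^{-\sigma}$, so that $x_p\ll|f(p)|/p$, and set
\[
\lambda_{p,k}(\psi_p)=\bigl|\E_c\,\overline{\psi_p}(c)\,\omega_p(p^kc)\bigr|,\qquad
\Gamma_p(\psi_p)=\sum_{k\ge0}\frac{x_p^k}{k!}\,\lambda_{p,k}(\psi_p).
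\]
Separating the part of $m$ which is coprime to $r$, we find that
\begin{equation}\label{LocalProd}
|G_w(s,\psi)|\le|\exp P_w(s,\psi)|\prod_{p\mid r}\Gamma_p(\psi_p).
\end{equation}
Parseval's identity gives $\sum_{\psi_p}\lambda_{p,k}(\psi_p)^2=1$. If $\psi_p$ is primitive, then $\lambda_{p,k}(\psi_p)=0$ for $k\ge1$, because $\omega_p(p^kc)$ depends only on $c$ modulo $p^{\nu-1}$.

Let $\theta_p^2$ be the sum of $\lambda_{p,0}(\psi_p)^2$ over the imprimitive $\psi_p$. We claim that $\theta_p^2\ll1/p$, and may assume that $p>d$. For $\nu=1$ only the principal character occurs, and the claim follows from Weil's bound $|\sum_{c\bmod p}\omega_p(c)|\le(d-1)\sqrt p$. For $\nu\ge2$, the projection of $\omega_p$ onto the span of the imprimitive characters is
\[
\frac1p\sum_{h\bmod p}\omega_p(c+p^{\nu-1}h)=\omega_p(c)\,1_{p\mid F_p'(c)} .
\]
As $F_p'$ has fewer than $d$ roots modulo $p$, the claim follows again.

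Replacing $\psi$ by $\psi^*$ in the exponential in \eqref{LocalProd} costs at most a factor $e^{x_p}$ for each imprimitive $\psi_p$. By Minkowski's inequality, $\|G_w(s,\cdot)\|_2^2$ is therefore at most $\max_\psi|\exp P_w(s,\psi^*)|^2$ times
\[
\prod_{p\mid r}\Bigl(1-\theta_p^2+e^{2x_p}\bigl(\theta_p+e^{x_p}-1\bigr)^2\Bigr)
=\prod_{p\mid r}\Bigl(1+O\bigl(x_pp^{-1/2}+x_p^2\bigr)\Bigr).
\]
This product is $O(1)$ by \eqref{Conv}.

In the bounded linear case, put $\mu_p=p^{\nu/2}/\varphi(p^\nu)$. The evaluation of Gauss sums gives $\lambda_{p,k}\le p^{k/2}\mu_p$ for all $\psi_p$, and $\lambda_{p,0}\le p^{-1/2}\mu_p$ for imprimitive $\psi_p$. Thus $\Gamma_p\le\mu_p$ for primitive $\psi_p$, and $\Gamma_p\ll p^{-1/2}\mu_p$ otherwise. It follows that $\prod\Gamma_p\ll\sqrt r/\varphi(r)$. Finally, $\exp P_w(s,\psi)\ll(\varphi(r)/r)\log w$ by Mertens' theorem.
\end{proof}

\begin{lemma}\label{LargeR}
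In the bounded linear case, let $v=4r^2\le w$ and $1-1/\log w\le\sigma\le1$. With $P=P_w-P_v$, and all functions evaluated at $s$,
\[
\|G_w-G_v\|_2+\|G_w-G_v-G_vP\|_1\ll r^{-1/2}\log w .
\]
\end{lemma}

\begin{proof}
Put $V=1+\sum_{v<p\le w}p^{-\sigma}$, so that $|P|\le V$ and $e^V\ll\log w/\log v$. Applying Lemma \ref{Primes}(I) to $O(V)$ blocks gives $\|P\|_2\ll V$. From the exponential series,
\[
|e^P-1|\le|P|\,e^V/V,\qquad|e^P-1-P|\le|P|^2e^V/V^2 .
\]
Now use \eqref{Factor} and the bound $G_v\ll r^{-1/2}\log v$ of Lemma \ref{Local}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Complete}]
Put $v=4r^2$, $G=G_v(1,\cdot)$ and $P=P_u(1,\cdot)-P_v(1,\cdot)$. By \eqref{Inv} and \eqref{Factor}, $\Sigma=\sum_\psi Ge^P$. Let
\[
W(c)=\sum_m\frac{g_v(m)\,\omega(cm)}{m}.
\]
We have $\E_c|W(c)|^{2\gamma}\ll1$. For large $r$ this is Lemma \ref{Moment}(II) with $w=2r$, and for bounded $r$ it follows from \eqref{Triv}. Parseval's identity, Lemma \ref{Local} and Lemma \ref{Primes}(I) now give, respectively,
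\begin{equation}\label{Three}
\|G\|_2\ll1,\qquad\|Ge^P\|_2\ll L_0,\qquad\|P\|_{2\gamma}\ll U .
\end{equation}

We treat the first few terms of the series for $e^P$ directly. The constant term contributes $\sum_\psi G=W(1)\ll S^*(v)$. For fixed $j\ge1$, \eqref{Inv} gives
\begin{equation}\label{Taylor}
\sum_\psi GP^j=\sum_{v<p_1,\dots,p_j\le u}\frac{f(p_1)\cdots f(p_j)}{p_1\cdots p_j}\,W(p_1\cdots p_j)\ll U^j .
\end{equation}
Here the sum over $p_1$ is $O(U)$ by H\"older's inequality, the first claim of Lemma \ref{Primes}(I) and the moment bound for $W$. The other primes are summed trivially.

The remainder $E=e^P-\sum_{0\le j<\gamma}P^j/j!$ satisfies
\[
E\ll|P|^\gamma\Bigl(L_0^{1/2}+\frac{|e^P|}{(\log L_0)^\gamma}\Bigr).
\]
Indeed, if $|P|\le1$ then $E\ll|P|^\gamma$. If $|P|>1$ then $E\ll|e^P|+|P|^\gamma$, and either $|e^P|\le L_0^{1/2}$ or $|P|\ge\frac12\log L_0$. By the Cauchy--Schwarz inequality and \eqref{Three},
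\[
\sum_\psi|GE|\ll U^\gamma\Bigl(L_0^{1/2}+\frac{L_0}{(\log L_0)^\gamma}\Bigr)\ll L_0\Bigl(\frac U{\log L_0}\Bigr)^\gamma .
\]
Together with \eqref{Taylor}, this proves (I). Part (II) follows from Lemma \ref{LargeR}, the case $j=1$ of \eqref{Taylor}, and $S^*(v)\ll\log v$.
\end{proof}

\section{A Hal\'asz-type argument: proof of Proposition \ref{Cutoff}}\label{SectCutoff}

We keep the notation $\omega$ and $G_w$ of the previous section.

\subsection{Smoothing}
Fix a smooth nondecreasing function $\eta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
\eta_1(v)=\eta\bigl(v-\log(N/Y^2)\bigr),\qquad\eta_2(v)=\eta\bigl(1+Y(v-\log N)\bigr).
\]
For part (I) we take
\[
\Psi(v)=\eta_1(v)-\bigl(\eta_1(v)-\eta_2(v)\bigr)\,e\bigl(\beta(e^v)\bigr),
\]
and for part (II) we take $\Psi=\eta_1$. In both cases $|\Psi|\le2$, $\Psi(v)=0$ for $v\le\frac12\log N$, $\Psi(v)=1$ for $v\ge\log N$, and $\int|\Psi''|\ll Y^3$. Define
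\[
\Theta(b):=\sum_n\frac{b(n)}{n}\,\omega(n)\Psi(\log n).
\]

In case (I), $1-\Psi(\log n)=e(\beta(n))+O(1/Y)$ for $n\le Ne^{-1/Y}$. By H\"older's inequality and \eqref{Triv}, the integers in $[Ne^{-1/Y},N]$ contribute $\ll(\log y)^{C_0}Y^{-1/(2\gamma)}\le1$ to $\|g_u\|_*$. Hence $\mathcal E=-\Theta(g_u)+O(1)$. In case (II) we estimate the terms with $N/Y^2<n\le N$ using $|g_u|\le1$, and obtain $\mathcal E=-\Theta(g_u)+O(U)$.

The weight $\omega(n)\Psi(\log n)$ is a signed sum of at most three terms, each a polynomial phase times a bounded monotone function. The same is true after replacing $n$ by $kn$. Partial summation therefore gives
\begin{equation}\label{Absorb}
\Theta(g_w*b)\ll S^*(w)\,\|b\|_* .
\end{equation}

\subsection{The contribution of one block of primes}
Put $w_j=u^{2^{-j}}$ and $\ell_j=\log w_j$, and choose $J\ge1$ with $z<w_J\le z^2$. By \eqref{Absorb}, $\Theta(g_{w_J})\ll S^*(z^2)$. It remains to bound $\Theta(g_{w^2}-g_w)$ for $w=w_j$, $1\le j\le J$.

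Let $a$ be the restriction of $f$ to the primes in $(w,w^2]$, and let $a'$ be its restriction to those with $|f(p)|\le2^jK$. By \eqref{Class},
\[
\|\exp_*a-\exp_*a'\|_*\ll\|a-a'\|_*\ll(2^jK)^{1-\rho},\qquad
\sum_p\frac{|a'(p)|^2}{p}\ll(2^jK)^{2-\rho}.
\]
Put $b=g_w*\exp_*a'-g_w$. Then \eqref{Absorb} gives
\begin{equation}\label{Large}
\Theta(g_{w^2}-g_w)=\Theta(b)+O\bigl((2^jK)^{1-\rho}S^*(y)\bigr).
\end{equation}
In case (II) we take $K=1$; then $a'=a$ and there is no error term.

We now work on the line $\sigma=1-1/\ell_j$. Let $\widetilde\Psi(s)=\int\Psi(v)e^{(s-1)v}\,dv$ and $\epsilon_j=\exp(-2^{j-1})$. Since $N\ge u$, we have $e^{-v/\ell_j}\le\epsilon_j$ for $v\ge\frac12\log N$. Plancherel's theorem and integration by parts give
\begin{equation}\label{Mellin}
\int_{\mathbb R}|\widetilde\Psi(s)|^2\,dt\ll\epsilon_j^2\ell_j,\qquad\widetilde\Psi(s)\ll\epsilon_jY^3t^{-2}.
\end{equation}
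By Fourier inversion, $\Theta(b)=\frac1{2\pi}\int_{\mathbb R}\widetilde\Psi(s)F(s)\,dt$, where, by \eqref{Inv},
\[
F(s):=\sum_n\frac{b(n)\omega(n)}{n^s}=\sum_\psi G_w(s,\psi)\bigl(e^{\widehat{a'}(s,\psi)}-1\bigr).
\]
As $|b|\le|g_{w^2}|$, \eqref{Triv} gives $F(s)\ll Y$. So the range $|t|>T$ contributes $O(\epsilon_j)$. Since $\widehat{a'}\ll1$, we also have $F(s)\ll\|G_w(s,\cdot)\|_2\,\|\widehat{a'}(s,\cdot)\|_2$. The Cauchy--Schwarz inequality and Lemma \ref{Primes}(II) now yield
\[
\Theta(b)\ll\epsilon_j\bigl(1+(2^jK)^{1-\rho/2}I_j\bigr),\qquad
I_j^2:=\frac1{\epsilon_j^2\ell_j}\int_{-T}^T|\widetilde\Psi(s)|^2\,\|G_w(s,\cdot)\|_2^2\,dt .
\]
Summing over $j$ and using \eqref{Large}, we conclude that
\begin{equation}\label{ThetaBound}
\Theta(g_u)\ll S^*(z^2)+K\max_jI_j+K^{1-\rho}S^*(y),
\end{equation}
where the last term is absent in case (II).

By \eqref{Mellin},
\begin{equation}\label{IjSup}
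I_j\ll\max_{|t|\le T}\|G_w(s,\cdot)\|_2 .
\end{equation}
Lemmas \ref{Local} and \ref{Trunc} bound the right side by $O(L(f;y,T))$. This proves (I).

\subsection{Removing the twist}
We are now in the bounded linear case, so $S^*(z^2)\ll\log z\ll U$. For $3\le v\le w$, Parseval's identity gives the trivial bound $\|G_v(s,\cdot)\|_2\ll\log v$. Taking $v=4r^2$ and using Lemma \ref{LargeR} in \eqref{IjSup}, we get $I_j\ll U+r^{-1/2}\log y$. By \eqref{ThetaBound}, it remains to show that $I_j\ll U+L_0$, where $L_0=L_0(f;y,r)$.

Since $\Psi=\eta_1$ is monotone, $\widetilde\Psi(s)\ll\epsilon_j/|s-1|$. It therefore suffices to prove that
\begin{equation}\label{NoTwist}
\int_{-T}^T\frac{\|G_w(s,\cdot)\|_2^2}{|s-1|^2}\,dt\ll(U+L_0)^2\ell_j .
\end{equation}
Let $j\le i\le J$, and put $w'=\min(w_i,e^{1/|t|})$. In $P_{w_i}(s,\psi^*)$, the primes $p\le w'$ contribute $P_{w'}(1,\psi^*)+O(1)$. Because $|f|\le1$, the others contribute at most $\log(1+|t|\ell_i)+O(1)$ in modulus. So Lemma \ref{Local} gives
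\begin{equation}\label{Growth}
\|G_{w_i}(s,\cdot)\|_2\ll L_0(1+|t|\ell_i).
\end{equation}

Given $t$, let $k$ be the least index in $[j,J]$ with $|t|\ell_k\le1$, and let $k=J$ if there is none. By \eqref{Growth} or the trivial bound, $\|G_{w_k}(s,\cdot)\|_2\ll U+L_0$. For $j<i\le k$ we have $|t|\ell_i>1/2$. Let $a_i$ be the restriction of $f$ to the primes in $(w_i,w_i^2]$. Then \eqref{Factor} and \eqref{Growth} show that
\[
G_{w_{i-1}}(s,\psi)-G_{w_i}(s,\psi)\ll L_0|t|\ell_i\,|\widehat{a_i}(s,\psi)|\qquad(j<i\le k).
\]
Summing these differences, we obtain for every $t$
\[
\frac{\|G_w(s,\cdot)\|_2}{|s-1|}\ll\frac{U+L_0}{|s-1|}+L_0\sum_{j<i\le J}\ell_i\,\|\widehat{a_i}(s,\cdot)\|_2 .
\]
By Lemma \ref{Primes}(II), the norm of the right side in $L^2[-T,T]$ is
\[
\ll(U+L_0)\ell_j^{1/2}+L_0\sum_{j<i\le J}\ell_i^{1/2}\ll(U+L_0)\ell_j^{1/2}.
\]
This proves \eqref{NoTwist}, and with it the proposition. \qed

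\section{Assembling the estimates: proofs of Theorems 1 and 2}\label{SectDeduce}

By \eqref{Triv} we may assume that $y$ is large. Put $\Phi(\lambda)=\lambda(U/\log\lambda)^\gamma$ for $\lambda\ge3$. We use three evident properties of this function: $\Phi(\lambda)\gg U$ always; $\Phi(\lambda')\ll\Phi(\lambda)$ if $\lambda'\ll\lambda$; and $\Phi(\lambda)\gg\lambda$ if $\lambda\le(\log y)^{O(1)}$. The last condition holds for $L$ and $L_0$.

Consider one of the sums $\sum_{n\le x}g_u(n)e(Q(n))/n$ in the definition of $S^*(y)$; by absolute convergence we may take $x$ finite. Let $N$ be the largest number in $[1,x]$ with $D_Q(N)\le Y$. If $N<x$, then $D_Q(X)>Y$ for all $X>N$. So by Proposition \ref{Minor} the terms with $n>N$ contribute $O(U)$.

In the remaining terms we may replace $u$ by $\min(u,N)$. If now $u\le z^2$, they contribute at most $S^*(z^2)$. Otherwise, the inequality $D_Q(N)\le Y$ provides a decomposition $Q=Q_0+\beta$ as in Proposition \ref{Cutoff}, with $r\le Y$ and so $4r^2\le z^2<u$. The terms with $n\le N$ then contribute $\Sigma+\mathcal E$.

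\begin{proof}[Proof of Theorem 1]
Take $A=4C_2$, so that $L=L(f;y,T)$. By Lemma \ref{Trunc}, $L_0(f;y,r)\ll L$. Applying part (I) of Propositions \ref{Complete} and \ref{Cutoff} and taking the supremum, we find that uniformly in $K\ge1$,
\[
S^*(y)\ll K\,\Phi(L)+S^*(z^2)+K^{1-\rho}S^*(y).
\]
Since $S^*(y)$ is finite and $\rho>1$, taking $K$ to be a large constant gives
\begin{equation}\label{Rec}
S^*(y)\ll\Phi(L)+S^*(y_1),\qquad y_1:=z^2=(\log y)^{O(1)}.
\end{equation}
Apply \eqref{Rec} once more, with $y_1$ in place of $y$. Lemma \ref{Trunc} shows that $L(f;y_1,(\log y_1)^A)\ll L$. Hence $S^*(y_1)\ll\Phi(L)+S^*(y_2)$ with $y_2=(\log y_1)^{O(1)}$. Finally,
\[
S^*(y_2)\ll(\log y_2)^{C_0}\ll(\log U)^{C_0}\ll U\ll\Phi(L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 2]
Here $\gamma=1$ and $S^*(z^2)\ll U$. If $r\le R$, then Propositions \ref{Complete}(I) and \ref{Cutoff}(II) give $\Sigma+\mathcal E\ll\Phi(L_0(f;y,R))$. If $r>R$, then Propositions \ref{Complete}(II) and \ref{Cutoff}(II) give $\Sigma+\mathcal E\ll U+R^{-1/2}\log y$. This proves the first assertion.

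For the second, take $R=\frac12\log y$. We have $\Phi(L_0)\ll L_0+(\log y)^{1/2}$ and $L_0\ll L(f;y,R)$. The last quantity exceeds the first term on the right of \eqref{Gold} by at most $3$.
\end{proof}

\section{Proof of Theorem 3}\label{SectLower}

We construct a function which mimics many characters equally well, and arrange for their contributions to point in the same direction. The tool is Spencer's theorem \cite{Sp}: given at most $n$ vectors in $[-1,1]^n$, one can choose signs so that every coordinate of the signed sum is $O(\sqrt n)$. Separating real and imaginary parts, we see that for any set of characters modulo a prime $q$ there are signs with
\begin{equation}\label{Spencer}
\max_c\Bigl|\sum_\psi\pm\overline\psi(c)\Bigr|\ll\sqrt q .
\end{equation}
For a function $h$ on reduced residues, write $\widehat h(\psi)=\E_c\,h(c)\psi(c)$, so that $h=\sum_\psi\widehat h(\psi)\overline\psi$. Let $\tau(\psi)$ denote the Gauss sum.

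\begin{lemma}\label{Flat}
Let $q$ be an odd prime and $H\ge1$. There is a function $h$ on $(\mathbb Z/q\mathbb Z)^*$ such that
\[
\max|h|\ll\sqrt q\,\log3H,\qquad\max|\widehat h|\le\log H+\pi,\qquad\max\Re\widehat h=\log H,
\]
and
\[
\Bigl|\frac1{q-1}\sum_\psi\tau(\overline\psi)\,e^{\widehat h(\psi)}\Bigr|\gg H\sqrt q .
\]
\end{lemma}

\begin{proof}
Apply \eqref{Spencer} to all the characters, obtaining signs $\epsilon_\psi$. Negating them if necessary, we may assume that $\epsilon_\psi=1$ for at least half of the nonprincipal $\psi$. These have $|\tau(\overline\psi)|=\sqrt q$, so for some $\zeta\in\{1,i\}$,
\[
\sum_{\epsilon_\psi=1}|\Re\zeta\tau(\overline\psi)|\gg q^{3/2}.
\]
Apply \eqref{Spencer} again to the characters with $\Re\zeta\tau(\overline\psi)<0$, obtaining signs $\epsilon'_\psi$. Put $\epsilon'_\psi=0$ for the other characters. Define $h$ by
\[
\widehat h(\psi)=\epsilon_\psi\log H+i\pi\epsilon'_\psi .
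\]
The first three properties are clear. The last holds because, for every $\psi$,
\[
\Re\bigl(\zeta\tau(\overline\psi)e^{\widehat h(\psi)}\bigr)=H^{\epsilon_\psi}\,|\Re\zeta\tau(\overline\psi)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of parts (I) and (II)]
For an integer $k\ge1$ put $\lambda=\frac12+(k-1)(1-1/\rho)$. In part (I) take $k=1$ and $\rho=2$, so that $k/(2\lambda)=1$. As $k\to\infty$, the ratio $k/(2\lambda)$ tends to $\rho/(2\rho-2)$, or to infinity if $\rho=1$. So in part (II) we can fix $k$ with $k/(2\lambda)\ge\gamma'$. Let
\[
M=\bigl(c_0\,U/\log H\bigr)^{1/\lambda},
\]
where $c_0>0$ is small in terms of $k$. It suffices to find $f$ and $\alpha$ with $L\asymp L_0\asymp H$ and $|S(f;y,y,\alpha n)|\gg HM^{k/2}$.

If $M$ is bounded in terms of $k$, take $\alpha=0$ and let $f$ be the indicator function of $\s(e^H)$. Otherwise choose distinct odd primes $r_1,\dots,r_k$ in $[M,2M]$. Put $r=r_1\cdots r_k$ and $\alpha=\sum_i1/r_i$, and note that $r\le U^{O(1)}$. Let $h_i$ be the function given by Lemma \ref{Flat} for $r_i$ and $H^{1/k}$. On $(\mathbb Z/r\mathbb Z)^*$ define
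\[
h(c)=\sum_{i=1}^k\varphi(r/r_i)\,h_i(c)\,1_{c\equiv1\ (\mathrm{mod}\ r/r_i)} .
\]
For $\psi=\psi_1\cdots\psi_k$, with $\psi_i$ modulo $r_i$, we have $\widehat h(\psi)=\sum_i\widehat{h_i}(\psi_i)$. Moreover,
\[
\bigl(\E_c|h(c)|^\rho\bigr)^{1/\rho}\ll_kM^\lambda\log H=c_0U,
\]
and when $k=1$ the same bound holds for $\max|h|$.

Put $y_-=\exp((\log y)^{1/4})$ and $y_+=\exp((\log y)^{1/2})$. Let $f$ be completely multiplicative, with $f(p)=4h(p)/U$ for $y_-<p\le y_+$ and $f(p)=0$ otherwise. Then $|f(p)|\le U^{O(1)}$. If $c_0$ is small enough, the Brun--Titchmarsh inequality shows that $f\in\F(\rho,\kappa_0)$, and when $k=1$ we have $|f|\le1$.

Let $\chi$ be a character of modulus at most $(\log y)^{A+1}$, and let $|t|\le(\log y)^A$. The Siegel--Walfisz theorem and partial summation give
\[
\sum_{y_-<p\le y_+}\frac{\chi(p)}{p^{1+it}}=1_{\chi\text{ principal}}\int_{y_-}^{y_+}\frac{dv}{v^{1+it}\log v}+O\bigl((\log y)^{-3}\bigr).
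\]
The integral has modulus at most $U/4$, and it equals $U/4$ when $t=0$. For a given $\xi$, at most one $\psi$ modulo $r$ makes $\overline\psi\xi$ principal. Hence $|P_y(1+it,\xi)|\le\log H+O(1)$ for all the twists occurring in $L$. Also, for every $\psi$ modulo $r$,
\[
P_y(1,\psi)=P_y(1,\psi^*)=\widehat h(\psi)+O\bigl((\log y)^{-2}\bigr).
\]
Since $\max\Re\widehat h=\log H$, it follows that $L\asymp L_0\asymp H$.

Higher prime powers are negligible, so $\sum_nf(n)\psi(n)/n=e^{\widehat h(\psi)}+O(1/\log y)$. The function $f$ is supported on integers coprime to $r$. Expanding each $e(n/r_i)$ in characters therefore gives
\[
\sum_{n=1}^\infty\frac{f(n)}{n}\,e(n\alpha)=\prod_{i=1}^k\Bigl(\frac1{r_i-1}\sum_{\psi_i}\tau(\overline{\psi_i})\,e^{\widehat{h_i}(\psi_i)}\Bigr)+o(1).
\]
By Lemma \ref{Flat}, the product is $\gg HM^{k/2}$ in modulus. By Rankin's trick, the terms with $n>y$ contribute at most $y^{-1/\log y_+}(\log y)^{O(1)}=o(1)$. This completes the proof.
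\end{proof}

\begin{proof}[Proof of part (III)]
This is the familiar example of a Gauss sum. Let $f$ be a nonprincipal character modulo an odd prime $r\in(R,4R]$, and let $\alpha=1/r$. The function $f(n)e(n/r)$ has period $r$ and mean $\tau(f)/r$. Hence
\[
|S(f;y,y,\alpha n)|=r^{-1/2}\log y+O(\log r)\gg R^{-1/2}\log y .
\]
If $\xi$ is primitive of conductor at most $R$, then $f\xi$ is a nonprincipal character of modulus $O(\log^4y)$. Fix $\delta>0$. By the Siegel--Walfisz theorem, the primes above $\exp((\log y)^\delta)$ contribute $O_\delta(1)$ to $P_w(1+it,\xi)$ when $|t|\le\log^2y$. The other primes contribute at most $\delta U+O(1)$ in modulus. As $\delta$ is arbitrary, the claim follows.
\end{proof}

\end{document}
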